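# Separation Fails in the Alternation Hierarchy above Büchi: A Proof via a Least-to-Greatest Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of tree languages has the *separation property* if any two disjoint members are separated by a language that belongs to the class together with its complement. Rabin proved this property for the Büchi class $\Pi_2$. Arnold, Michalewski, and Niwiński showed that it fails for the classes $\Sigma_n$ of the alternating index hierarchy, and left open whether it holds for $\Pi_n$ with $n \ge 3$. We show that it fails for every such $n$. The same proof applies to weak alternating automata, and the result transfers to the modal $\mu$-calculus. Our counterexamples are greatest fixed points guarded by a termination condition. From a hypothetical separator we extract a well-founded guard, and we insert this guard into arbitrary games, in a way that resembles the least-to-greatest transformation of Kura and Unno. This yields a separator for two least fixed points that are inseparable by diagonalization.

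## 1 Introduction

Alternation between least and greatest fixed points is the main source of expressive power in fixed-point logics. Over infinite trees, it is measured by the priorities of alternating parity automata. The class $\Sigma_n$ allows $n$ alternating blocks of fixed points, of which the outermost is a least fixed point. Its dual is $\Pi_n$, and $\Delta_n = \Sigma_n \cap \Pi_n$. The resulting hierarchy is strict [1, 6].

A set $S$ *separates* $L$ from $L'$ if $L \subseteq S$ and $S \cap L' = \emptyset$. In the Borel hierarchy, exactly one of the two dual classes at each level has the separation property [12]. The second level of the alternation hierarchy behaves in the same way: separation holds for $\Pi_2$ [16] and fails for $\Sigma_2$ [11]. Arnold, Michalewski, and Niwiński [2] extended the negative result to every $\Sigma_n$ and left the other half open.

> For $n \ge 3$, can any two disjoint $\Pi_n$ languages be separated by a $\Delta_n$ language?

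The known evidence pointed to a positive answer. The analogous statement holds for deterministic word automata [2]. It also holds on trees if both languages are recognized by *nondeterministic* automata of the given index [17]. We show that the answer is nevertheless negative.

**Theorem 1.1.** For every $n \ge 3$, there are two disjoint tree languages in $\Pi_n$ that no language in $\Delta_n$ separates. The same holds for the classes defined by weak alternating automata with $n$ priorities.

Our construction resembles the $\mu$-to-$\nu$ transformation of Kura and Unno [13]. It replaces least fixed points by greatest fixed points and guards each recursive call so that losing infinite plays disappear. In game terms, a winning strategy splits into a safety argument and a termination argument. We make the termination argument the responsibility of a third player.

For intuition, consider a tree whose inner nodes belong to Eve ($\mathsf E$), Adam ($\mathsf A$), or a Referee ($\mathsf R$). Each leaf is won by Eve or Adam, and an infinite play is a draw. Consider the following equations.

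$$
\begin{aligned}
N_{\mathsf E} &=_\nu \mathit{win}_{\mathsf E} \lor (\mathsf E \land \Diamond N_{\mathsf E}) \lor ((\mathsf A \lor \mathsf R) \land \Box N_{\mathsf E})\\
N_{\mathsf A} &=_\nu \mathit{win}_{\mathsf A} \lor (\mathsf A \land \Diamond N_{\mathsf A}) \lor ((\mathsf E \lor \mathsf R) \land \Box N_{\mathsf A})\\
P &=_\mu \mathit{leaf} \lor (\mathsf R \land \Diamond P) \lor ((\mathsf E \lor \mathsf A) \land \Box P)
\end{aligned}
$$

Here $N_p$ says that player $p$ can avoid losing, and $P$ says that the Referee can prevent a draw. Hence $N_{\mathsf E} \cap P$ and $N_{\mathsf A} \cap P$ are disjoint. When we enrich the game with parity conditions, the sets $N_p$ move up the hierarchy, while $P$ still needs only two priorities.

A natural way to separate the two sets is to fix a terminating strategy for the Referee and evaluate the remaining game. An automaton, however, has no canonical strategy to fix. We turn this obstacle into a proof. From any separator in $\Delta_n$, we construct a guard that lets the Referee force termination but preserves the separator's verdict on what follows the guard. Inserting it throughout a two-player game lets the separator identify the winner of every such game that has one. This is impossible in $\Delta_n$.

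Our contributions are as follows.

- We define explicit disjoint languages in $\Pi_n$ and prove Theorem 1.1. In fact, we exclude every regular separator whose *topological* complexity is at the level of $\Delta_n$ (Theorem 5.3).
- We complete the classification of the separation property for the classes $\Sigma_n$ and $\Pi_n$ with $n \ge 2$, for both ordinary and weak alternating automata.
- We show that the positive result of [17] fails if only one of the two automata is nondeterministic. We also obtain a failure of interpolation in the modal $\mu$-calculus hierarchy, even over finite structures.

**Outline.** Section 2 gives background on automata and tree languages. Section 3 defines the games and the counterexample. Section 4 constructs the guard, and Section 5 uses it to prove the main theorem. Section 6 derives consequences, Section 7 discusses related work, and Section 8 concludes. Appendix A contains the diagonalization.

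## 2 Preliminaries

### 2.1 Trees and Contexts

A *tree* over a finite alphabet $\Gamma$ is a map $t : \{0,1\}^* \to \Gamma$. We write $t|v$ for the subtree at a node $v$, and $a(t_0,t_1)$ for the tree with root label $a$ and immediate subtrees $t_0,t_1$. Trees over $\Gamma$ form a compact space under the product topology.

A *context* $C$ is obtained from a tree by removing the subtrees at an antichain of nodes, called *holes*. There may be infinitely many holes, and the root may be a hole. We write $C[t_v]_v$ for the result of putting $t_v$ in each hole $v$, and $C[t]$ if every hole receives the same tree $t$. The map $t \mapsto C[t]$ is continuous.

### 2.2 Alternating Automata and the Index Hierarchy

An *alternating parity automaton* has a finite set $Q$ of states, an initial state, a priority function $\Omega : Q \to \mathbb N$, and a transition function $\delta$. Each $\delta(q,a)$ is a formula built from atoms in $Q \times \{0,1\}$ using $\lor$ and $\land$. In the acceptance game, Verifier resolves disjunctions and Falsifier resolves conjunctions. An atom $(q',i)$ moves the play to state $q'$ and child $i$. Verifier wins if the least priority seen infinitely often is even. The automaton is *weak* if priorities never decrease along transitions.

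Languages of these automata are called *regular*. Every regular language is also recognized by a nondeterministic parity automaton [15].

**Definition 2.1.** For $n \ge 2$, the class $\Sigma_n$ consists of the languages of alternating automata with priorities in $\{1,\dots,n\}$. The class $\Pi_n$ is defined with priorities in $\{0,\dots,n-1\}$, and $\Delta_n = \Sigma_n \cap \Pi_n$.

We read this definition in two *modes*. The *strong* mode allows all automata, and the *weak* mode allows only weak automata. **All statements in Sections 2–5 apply to both modes.** In either mode, $\Pi_n$ consists of the complements of the $\Sigma_n$ languages, and both classes are closed under finite unions and intersections.

The *value* of an infinite sequence of priorities is

- its least priority occurring infinitely often, in the strong mode;
- its greatest priority, in the weak mode.

In both modes, Verifier wins a play of an acceptance game exactly when its value is even. All two-player games below have Borel winning conditions and are therefore determined [12].

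### 2.3 Topological Classes

A *parity tree* is a tree over $\{\text{Verifier},\text{Falsifier}\} \times \{1,\dots,n\}$. The owner of each node chooses a child, and Verifier wins a branch if its value is even.

**Definition 2.2.** A set $X$ of trees is in $\mathbf\Sigma_n^{\mathrm{top}}$ if there is a continuous map $f$ to parity trees such that $t \in X$ if and only if Verifier wins $f(t)$. It is in $\mathbf\Delta_n^{\mathrm{top}}$ if both $X$ and its complement are in $\mathbf\Sigma_n^{\mathrm{top}}$.

**Lemma 2.3.** The class $\mathbf\Delta_n^{\mathrm{top}}$ contains $\Delta_n$ and is closed under continuous preimages and finite Boolean operations.

*Proof.* Closure under preimages and complements is immediate. For unions and intersections, join two parity trees below a new root of priority $1$, owned by Verifier or Falsifier respectively. The new root does not change the value of any play.

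Given an automaton with priorities in $\{1,\dots,n\}$, unravel its acceptance game on $t$. Give each position the priority of its current state, and duplicate the successor of each atom. This gives a parity tree that depends continuously on $t$. Hence $\Sigma_n \subseteq \mathbf\Sigma_n^{\mathrm{top}}$, and so $\Delta_n \subseteq \mathbf\Delta_n^{\mathrm{top}}$. ∎

### 2.4 The Congruence of a Regular Language

We use the standard Myhill–Nerode equivalence for contexts with many holes (cf. [5]). For a language $S$, put

$$t \sim_S t' \quad\text{iff}\quad \text{for every context } C,\ \ C[t] \in S \iff C[t'] \in S.$$

**Lemma 2.4.** Let $S$ be regular.

1. The relation $\sim_S$ has finitely many classes, and $S$ is a union of classes.
2. If $t_v \sim_S t'_v$ for every hole $v$ of $C$, then $C[t_v]_v \sim_S C[t'_v]_v$.
3. If $S \in \mathbf\Delta_n^{\mathrm{top}}$, then every union of classes is in $\mathbf\Delta_n^{\mathrm{top}}$.

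*Proof.* Fix a nondeterministic parity automaton for $S$. Write $t \equiv t'$ if it accepts $t$ and $t'$ from the same states. Replacing the trees in the holes of a context by $\equiv$-equivalent ones preserves acceptance: keep the run outside the holes, and choose a new accepting run inside each hole.

(1) The relation $\equiv$ has finitely many classes and refines $\sim_S$. The context whose root is a hole shows that $S$ is a union of classes.

(2) Contexts are closed under composition. It therefore suffices to show that $C[t_v]_v \in S$ if and only if $C[t'_v]_v \in S$. Replace each $t_v$ and each $t'_v$ by a fixed representative of its $\equiv$-class. Now only finitely many pairs $(t_v,t'_v)$ occur. Treat these pairs one at a time. For a pair $(s,s')$, replace $s$ by $s'$ simultaneously in all holes that carry this pair. Since $s \sim_S s'$, each step preserves membership in $S$.

(3) For each two distinct classes, choose a context $C$ that distinguishes them. Every class is a Boolean combination of the finitely many sets $\{t \mid C[t] \in S\}$ so obtained. Apply Lemma 2.3. ∎

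## 3 Three-Player Games and Their Languages

### 3.1 Games with Draws

Fix $n \ge 2$. A *colour* is either the symbol $\star$, which has priority $1$, or a pair $(p,i) \in \{\mathsf E,\mathsf A\} \times \{2,\dots,n\}$, which has priority $i$. We write $\bar p$ for the opponent of $p \in \{\mathsf E,\mathsf A\}$.

A *game tree* labels each node with an owner in $\{\mathsf E,\mathsf A,\mathsf R\}$ and a colour. A *play* is a branch, formed by letting the owner of each node choose a child. A *two-player tree* is a game tree with no Referee nodes.

**Definition 3.1 (outcome).** A node of a game tree is *fresh* if

- it is the root or its parent has colour $\star$, in the strong mode;
- all its proper ancestors have colour $\star$, in the weak mode.

A play with infinitely many fresh nodes is a *draw*. Any other play has a last fresh node, whose colour must have the form $(p,i)$. We call $p$ the *claimant*. If the priority sequence starting at that node has even value, then $p$ wins the play. Otherwise $\bar p$ wins.

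The game starts anew at each fresh node, in the following sense.

**Lemma 3.2.** The root is fresh, and so are the children of a fresh node of colour $\star$. If $v$ is fresh in $t$, then

1. a node $vw$ is fresh in $t$ if and only if $w$ is fresh in $t|v$;
2. every play through $v$ has the same outcome as its suffix in $t|v$.

*Proof.* The claims about freshness follow directly from the definition in each mode. By (1), the play is a draw exactly when its suffix is. Otherwise they have the same last fresh node, and the outcome depends only on the colours from that node on. ∎

### 3.2 The Counterexample

**Definition 3.3.** For $p \in \{\mathsf E,\mathsf A\}$, we define the following languages.

- $N_p$ consists of the game trees in which $p$ has a strategy such that no consistent play is won by $\bar p$.
- $P$ consists of the game trees in which the Referee has a strategy such that no consistent play is a draw.
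- $L_p = N_p \cap P$.

**Proposition 3.4.** We have $N_{\mathsf E} \cap N_{\mathsf A} \cap P = \emptyset$ and $N_p \in \Pi_n$. If $n \ge 3$, then also $P \in \Pi_n$. Thus, for $n \ge 3$, the languages $L_{\mathsf E}$ and $L_{\mathsf A}$ are disjoint members of $\Pi_n$.

*Proof.* On a tree in all three languages, the three witnessing strategies would determine a play that is neither a draw nor won by either player. This is impossible.

The automaton for $N_p$ takes a disjunction over the two children at nodes owned by $p$, and a conjunction at all other nodes. Along a play, it deterministically remembers whether the current node is fresh. When it reads a fresh node with a colour other than $\star$, it records the claimant. Its state also stores a priority, initially $0$, which is updated as follows.

- *Strong mode.* After $\star$, the priority is $0$. After a colour of priority $i \ge 2$, it is $i-2$ if the recorded claimant is $p$, and $i-1$ otherwise.
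- *Weak mode.* The priority is $0$ while only $\star$ has been read. Afterwards, let $i$ be the greatest priority read so far. The priority is $i-2$ if the claimant is $p$, and $i-1$ otherwise.

These priorities lie in $\{0,\dots,n-1\}$ and never decrease in the weak mode. Their value is even exactly when the play is a draw or is won by $p$.

The automaton for $P$ takes disjunctions at Referee nodes and conjunctions elsewhere. It starts with priority $1$. In the strong mode, it uses priority $1$ after $\star$ and $2$ after other colours. In the weak mode, it switches permanently to priority $2$ after the first colour other than $\star$. For $n \ge 3$, we have $\{1,2\} \subseteq \{0,\dots,n-1\}$. ∎

The language $L_{\mathsf A}$ is nonempty, since it contains every tree coloured $(\mathsf A,2)$ throughout.

### 3.3 The Underlying Least Fixed Points

Let $W_p$ be the set of *two-player* trees in which $p$ has a strategy that wins every consistent play. The sets $W_{\mathsf E}$ and $W_{\mathsf A}$ are disjoint. By determinacy, every two-player tree $u$ satisfies

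$$u \notin W_p \iff u \in N_{\bar p}. \tag{1}$$

In particular, $W_p \in \Sigma_n$.

**Proposition 3.5.** No set in $\mathbf\Delta_n^{\mathrm{top}}$ separates $W_{\mathsf E}$ from $W_{\mathsf A}$. In particular, $W_{\mathsf E} \notin \mathbf\Delta_n^{\mathrm{top}}$.

This is a version of the known inseparability result for $\Sigma_n$ [2, 11]. Appendix A proves it for our encoding.

## 4 Constructing a Guard from a Separator

Throughout this section and Section 5, we assume for contradiction that

$$S \text{ is regular},\qquad S \in \mathbf\Delta_n^{\mathrm{top}},\qquad L_{\mathsf E} \subseteq S,\qquad L_{\mathsf A} \cap S = \emptyset. \tag{2}$$

Write $\sim$ for $\sim_S$, and define

$$K_p = \{\, t \mid t \sim t' \text{ for some } t' \in L_p \,\}.$$

These are the trees that $S$ cannot distinguish from a member of $L_p$. By Lemma 2.4,

$$K_{\mathsf E}, K_{\mathsf A} \in \mathbf\Delta_n^{\mathrm{top}},\qquad K_{\mathsf E} \subseteq S,\qquad K_{\mathsf A} \cap S = \emptyset. \tag{3}$$

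**Definition 4.1.** A context $G$ is a *guard* if

- (G1) $G[t] \in P$ for every game tree $t$;
- (G2) $t \in K_p$ implies $G[t] \in K_p$, for both $p \in \{\mathsf E,\mathsf A\}$.

**Theorem 4.2.** Under assumption (2), a guard exists.

We first construct a context that works for a single tree $e \in L_{\mathsf A}$. We then let Adam choose among finitely many such contexts.

### 4.1 Adding Escapes to a Game

For a two-player tree $u$, let $H(u)$ be the set of minimal fresh nodes other than the root. Let $C_u$ be the context obtained from $u$ by turning these nodes into holes. Thus

$$u = C_u[\,u|v\,]_{v \in H(u)}.$$

For a game tree $e$, we define $u \triangleleft e$ by

$$u \triangleleft e \;=\; (\mathsf R,\star)\Big(\,C_u\big[(u|v) \triangleleft e\big]_{v \in H(u)},\ \ e\,\Big).$$

In words, we insert a Referee node immediately above each fresh node of $u$. There the Referee can continue in $u$ or *escape* to a copy of $e$.

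Each unfolding of the equation produces at least one new level, so it defines a unique tree. The first $k$ levels of $u \triangleleft e$ depend only on the first $k$ levels of $u$. Hence $u \mapsto u \triangleleft e$ is continuous.

By Lemma 3.2, the inserted nodes and the roots of the copies of $e$ are fresh, and each node of $u$ is fresh in $u \triangleleft e$ exactly when it is fresh in $u$. Consequently, a play that escapes has the outcome of its suffix in $e$. A play that never escapes has the outcome of the corresponding play in $u$.

**Lemma 4.3.** For every $e \in L_{\mathsf A}$, there is $u \in W_{\mathsf E}$ such that $u \triangleleft e \in K_{\mathsf A}$.

*Proof.* Every tree $u \triangleleft e$ is in $P$, because the Referee can escape at the root and $e \in P$.

Suppose that $u \notin W_{\mathsf E}$. By (1), Adam can avoid losing in $u$. He can also avoid losing in $e$. Combining these strategies shows that $u \triangleleft e \in N_{\mathsf A}$, and hence $u \triangleleft e \in L_{\mathsf A} \subseteq K_{\mathsf A}$. Therefore

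$$X = \{\, u \mid u \triangleleft e \notin K_{\mathsf A} \,\} \subseteq W_{\mathsf E}.$$

By (3) and Lemma 2.3, we have $X \in \mathbf\Delta_n^{\mathrm{top}}$. By Proposition 3.5, the inclusion is strict. Any $u \in W_{\mathsf E} \setminus X$ has the required property. ∎

### 4.2 From a Winning Strategy to a Guard

The fresh nodes consistent with a winning strategy contain no infinite chain. This well-foundedness lets the Referee pass over all escapes at those nodes and still prevent a draw.

**Lemma 4.4.** For every $e \in L_{\mathsf A}$, there is a context $G_e$ such that

1. $G_e[e] \in K_{\mathsf A}$;
2. $G_e[t] \in N_{\mathsf E}$ for every $t \in N_{\mathsf E}$;
3. $G_e[t] \in P$ for every game tree $t$.

*Proof.* Take $u$ from Lemma 4.3, and let $\sigma$ be a winning strategy for Eve in $u$. Call a node of $u$ a *$\sigma$-node* if the path to it is consistent with $\sigma$. In $u \triangleleft e$, replace by a hole each copy of $e$ attached to a fresh $\sigma$-node. Keep all other copies of $e$. Let $G_e$ be the resulting context.

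(1) We have $G_e[e] = u \triangleleft e \in K_{\mathsf A}$.

(2) Eve follows $\sigma$ until the Referee escapes. If he never escapes, she wins. If he escapes, he does so at a $\sigma$-node. The play then enters a copy of $t$ at a fresh node, and Eve uses her strategy witnessing $t \in N_{\mathsf E}$.

(3) The Referee continues at every fresh $\sigma$-node and escapes at the first fresh node of $u$ that is not a $\sigma$-node. Such an escape leads to a retained copy of $e$, where he uses his strategy witnessing $e \in P$.

Consider a consistent play that never escapes. It follows a branch of $u$ all of whose fresh nodes are $\sigma$-nodes. If there were infinitely many of them, the whole branch would be a draw consistent with $\sigma$. This contradicts the choice of $\sigma$. Hence no consistent play is a draw. ∎

*Proof of Theorem 4.2.* By Lemma 2.4(1), we can choose $e_1,\dots,e_k \in L_{\mathsf A}$, with $k \ge 1$, representing all $\sim$-classes that meet $L_{\mathsf A}$. Let $G$ be a finite binary tree of nodes labelled $(\mathsf A,\star)$, with the contexts $G_{e_1},\dots,G_{e_k}$ at its $k$ exits. The root of each $G_{e_j}$ is fresh.

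Condition (G1) follows from Lemma 4.4(3).

For (G2) with $p = \mathsf E$, let $t \sim t' \in L_{\mathsf E}$. By Lemma 4.4(2) and (3), every $G_{e_j}[t']$ is in $L_{\mathsf E}$. Hence $G[t'] \in L_{\mathsf E}$. Lemma 2.4(2) gives $G[t] \sim G[t']$, so $G[t] \in K_{\mathsf E}$.

For (G2) with $p = \mathsf A$, let $t \in K_{\mathsf A}$ and choose $j$ with $t \sim e_j$. By Lemmas 2.4(2) and 4.4(1), there is $e' \in L_{\mathsf A}$ such that

$$G_{e_j}[t] \sim G_{e_j}[e_j] \sim e'.$$

Let $s$ be obtained from $G[t]$ by replacing the subtree at the $j$-th exit with $e'$. Then $s \sim G[t]$. Adam can move to $e'$, so $s \in N_{\mathsf A}$. The subtrees at all $k$ exits are in $P$, so $s \in P$. Thus $s \in L_{\mathsf A}$ and $G[t] \in K_{\mathsf A}$. ∎

## 5 A Least-to-Greatest Transformation for Game Trees

We now insert the guard wherever a game starts anew. This corresponds to guarding every recursive call in an equation system.

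**Definition 5.1.** Let $G$ be a guard. For a two-player tree $u$, define

$$u^G \;=\; C_u\big[\,G[(u|v)^G]\,\big]_{v \in H(u)}.$$

The root of $C_u$ is not a hole, so this equation defines a unique tree. Its first $k$ levels depend only on the first $k$ levels of $u$. Hence $u \mapsto u^G$ is continuous. Note that $G$ is fixed and need not be regular.

The transformation maps the least fixed point $W_p$ into the guarded greatest fixed point $L_p$, up to $\sim$.

**Theorem 5.2 (preservation).** If $u \in W_p$, then $u^G \in K_p$.

Along a winning strategy, we use well-founded induction and (G2). Away from that strategy, we know nothing about $u$, but we need only termination, which (G1) supplies.

*Proof.* Fix a winning strategy $\sigma$ for $p$ in $u$. Let $Z$ be the set of fresh nodes whose paths are consistent with $\sigma$. An infinite chain in $Z$ would give a draw consistent with $\sigma$. We can therefore argue by well-founded induction on $Z$, from descendants to ancestors. We show that $(u|z)^G \in K_p$ for every $z \in Z$. The theorem is the case where $z$ is the root.

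Let $z \in Z$ and $w = u|z$. For each $v \in H(w)$, choose a tree $s_v$ as follows.

- If $zv \in Z$, then $(w|v)^G \in K_p$ by the induction hypothesis. By (G2), we can choose $s_v \in L_p$ with $s_v \sim G[(w|v)^G]$.
- If $zv \notin Z$, let $s_v = G[(w|v)^G]$. By (G1), we have $s_v \in P$.

Put $s = C_w[s_v]_v$. Lemma 2.4(2) gives $s \sim w^G$, so it remains to show that $s \in L_p$.

A play of $s$ that meets no hole of $C_w$ has no fresh node other than the root, so it is not a draw. Each hole is fresh and contains a tree in $P$. Hence $s \in P$.

To show $s \in N_p$, let $p$ follow $\sigma$ from $z$ until a hole is reached. A consistent play that reaches no hole is won by $p$, by Lemma 3.2. If a consistent play reaches the hole $v$, then $zv \in Z$. From there, $p$ uses a strategy witnessing $s_v \in N_p$. ∎

**Theorem 5.3 (inseparability).** No regular language in $\mathbf\Delta_n^{\mathrm{top}}$ separates $L_{\mathsf E}$ from $L_{\mathsf A}$.

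*Proof.* Suppose that $S$ satisfies (2). By Theorem 4.2, there is a guard $G$. The set $\{u \mid u^G \in S\}$ is in $\mathbf\Delta_n^{\mathrm{top}}$ by Lemma 2.3. By Theorem 5.2 and (3), it contains $W_{\mathsf E}$ and is disjoint from $W_{\mathsf A}$. This contradicts Proposition 3.5. ∎

*Proof of Theorem 1.1.* For $n \ge 3$, the languages $L_{\mathsf E}$ and $L_{\mathsf A}$ are disjoint members of $\Pi_n$ by Proposition 3.4. Every language in $\Delta_n$ is regular and belongs to $\mathbf\Delta_n^{\mathrm{top}}$. Apply Theorem 5.3. ∎

**Remark 5.4.** Regularity cannot be dropped from Theorem 5.3. In the weak mode, $\mathbf\Sigma_n^{\mathrm{top}}$ is the Borel class $\mathbf\Sigma^0_{n-1}$ (see [10]). Disjoint $\mathbf\Pi^0_{n-1}$ sets always have a $\mathbf\Delta^0_{n-1}$ separator [12]. So for $n \ge 3$ our languages do have separators of the required topological complexity, but none of them is regular.

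## 6 Consequences

### 6.1 Classification of the Separation Property

**Corollary 6.1.** In each mode, $\Pi_2$ is the only class among $\Sigma_n$ and $\Pi_n$, for $n \ge 2$, that has the separation property.

*Proof.* The property fails for $\Sigma_n$ by [2], or by Proposition 3.5. It fails for $\Pi_n$ with $n \ge 3$ by Theorem 1.1.

In the strong mode, alternating Büchi automata are equivalent to nondeterministic Büchi automata [15]. Rabin's theorem [16] separates any two disjoint Büchi languages by a weakly definable language, and such a language belongs to $\Delta_2$.

In the weak mode, $\Pi_2$ languages are closed. By compactness, two disjoint ones are separated by a set that depends on only finitely many levels of the tree. Such a set belongs to $\Delta_2$. ∎

Santocanale and Arnold [17] proved separation for disjoint languages that are both recognized by nondeterministic automata of index $\Pi_n$. Their hypothesis is needed on both sides.

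**Corollary 6.2.** For $n \ge 3$, separation fails for $\Pi_n$ even if one language is recognized by a nondeterministic automaton with priorities in $\{0,\dots,n-1\}$ and the other is an intersection of two such languages.

*Proof.* The automata in Proposition 3.4 send at most one state to each child. They become nondeterministic automata if we send an always-accepting state to each ignored child. The languages $N_{\mathsf E} \cap P$ and $N_{\mathsf A}$ are disjoint, and any set separating them also separates $L_{\mathsf E}$ from $L_{\mathsf A}$. ∎

### 6.2 Interpolation in the Modal $\mu$-Calculus

Here we use the strong mode. Let $\Sigma_n^\mu$ and $\Pi_n^\mu$ be the classes of the alternation hierarchy of the modal $\mu$-calculus. We use three standard facts [3, 7].

- For $n \ge 2$, formulas in these classes define binary-tree languages in $\Sigma_n$ and $\Pi_n$, respectively.
- A modal equation system with $n$ alternating blocks and outermost block $\nu$ is equivalent to a $\Pi_n^\mu$ formula.
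- Every satisfiable formula has a finite model.

**Corollary 6.3.** For every $n \ge 3$, there are $\varphi \in \Pi_n^\mu$ and $\psi \in \Sigma_n^\mu$ with the following properties. The implication $\varphi \to \psi$ is valid. If $\varphi \to \theta$ and $\theta \to \psi$ are valid, then $\theta$ is not equivalent to both a $\Sigma_n^\mu$ formula and a $\Pi_n^\mu$ formula. This remains true if validity and equivalence are taken over finite Kripke structures.

*Proof.* Fix finitely many propositional letters and a surjection from their valuations onto the labels of game trees. Read the automata of Proposition 3.4 as modal equation systems, using $\Diamond$ for a disjunction over children and $\Box$ for a conjunction. This gives $\Pi_n^\mu$ formulas $\chi_{\mathsf E}$, $\chi_{\mathsf A}$, and $\chi_{\mathsf R}$ that define $N_{\mathsf E}$, $N_{\mathsf A}$, and $P$ on binary trees. Put $\varphi = \chi_{\mathsf E} \land \chi_{\mathsf R}$ and $\psi = \lnot\chi_{\mathsf A}$.

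Suppose that all three formulas hold at a state of some Kripke structure. The three witnessing strategies determine a path. This path cannot stop at a state without successors, since the owner of that state would have to satisfy a $\Diamond$ formula there. It is therefore infinite, and we reach the contradiction of Proposition 3.4. Thus $\varphi \to \psi$ is valid.

An interpolant equivalent to formulas in both classes would define a $\Delta_n$ separator of $L_{\mathsf E}$ from $L_{\mathsf A}$ on binary trees, contradicting Theorem 5.3. By the finite model property, any implication or equivalence valid on finite structures is valid on all structures. ∎

## 7 Related Work

**Separation for tree languages.** Rabin [16] proved the positive result for Büchi languages. Santocanale and Arnold [17] extended it to nondeterministic automata of higher index. They also showed that, above the second level, $\Delta_n$ is larger than the class obtained by composing formulas from the preceding level. That result excludes separators in this smaller class but leaves separators in $\Delta_n$ possible.

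Hummel, Michalewski, and Niwiński [11] found Borel-inseparable co-Büchi languages. The closest work to ours is [2], which treats all classes $\Sigma_n$, including the weak ones, and poses the question answered here. It also shows that the reduction property fails. This blocks the usual route to separation for $\Pi_n$ without deciding the question, and we know of no later solution. Clemente and Skrzypczak [9] study a different problem, namely deciding separability by deterministic and game automata.

**Least-to-greatest transformations.** Unno et al. [18] guard recursive calls by well-founded relations. Kura and Unno [13] introduce parity relations as guards and explain both transformations through winning strategies. Our construction resembles theirs. Our guard is a tree context, obtained from the well-founded set of fresh nodes along one winning strategy.

**Other techniques.** Appendix A combines Arnold's diagonalization [1], the padding technique of Arnold and Niwiński [4], and a game in the style of stage comparison [14]. The undefinability of choice and of winning strategies in monadic second-order logic [8] motivates the Referee, although our proof does not rely on those results.

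## 8 Conclusions and Future Work

We have shown that the separation property fails for $\Pi_n$ at every level $n \ge 3$, for both ordinary and weak alternating tree automata. Rabin's separation theorem therefore does not extend to any higher level. The threshold has a simple cause: from the third level on, $\Pi_n$ can express that a third player is able to force termination. Our argument does not decide whether two *given* regular languages have a $\Delta_n$ separator, and we leave this question for future work.

## A Proof of Proposition 3.5

Suppose that $X \in \mathbf\Delta_n^{\mathrm{top}}$ contains $W_{\mathsf E}$ and is disjoint from $W_{\mathsf A}$. Choose continuous maps $f_{\mathsf E}$ and $f_{\mathsf A}$ from two-player trees to parity trees such that

$$
\text{Verifier wins } f_{\mathsf E}(u) \iff u \notin X,
\qquad
\text{Verifier wins } f_{\mathsf A}(u) \iff u \in X. \tag{4}
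$$

**Padding.** Call a map $f$ on trees *causal* if, for every $k$, the labels of $f(u)$ at depth $k$ depend only on the labels of $u$ at depths less than $k$. We show that $f_{\mathsf E}$ and $f_{\mathsf A}$ can be assumed causal.

Let $f$ be either map. By uniform continuity, there are $0 < k_0 < k_1 < \cdots$ such that the labels of $f(u)$ at depth $j$ depend only on the labels of $u$ at depths less than $k_j$. Define $f'(u)$ at a node $x_0 \cdots x_{k-1}$ as follows.

- If $k < k_0$, its label is $(\text{Verifier},1)$.
- If $k_j \le k < k_{j+1}$, its label is that of $f(u)$ at the node $x_{k_0} \cdots x_{k_{j-1}}$, which is the root when $j=0$.

The map $f'$ is causal. Only the moves at depths $k_0,k_1,\dots$ affect the labels along a play, and they are made by the same players as in $f(u)$. The priority sequence changes only by a finite prefix of $1$s and by finite repetitions. Hence $f'(u)$ and $f(u)$ have the same winner.

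**Interleaving the two games.** We define a two-player tree $F(u)$. Each node carries a pebble in $f_{\mathsf E}(u)$, a pebble in $f_{\mathsf A}(u)$, and an *active side* $p \in \{\mathsf E,\mathsf A\}$. Initially, both pebbles are at the roots and $\mathsf E$ is active.

Suppose that $p$ is active and that its pebble is at a node of priority $i$. The node of $F(u)$ is determined as follows.

- Its owner is $p$ if the pebbled node belongs to Verifier, and $\bar p$ otherwise.
- Its colour is $\star$ if $i=1$, and $(p,i)$ otherwise.
- Moving to a child moves the active pebble in the same direction. The active side then changes exactly when this child is fresh in $F(u)$.

A node at depth $k$ depends only on the labels of the two parity trees at depths at most $k$. Hence $F$ is causal.

**Claim.** If Verifier wins $f_p(u)$ and Falsifier wins $f_{\bar p}(u)$, then $F(u) \in W_p$.

To prove the claim, let $p$ follow Verifier's winning strategy on the pebble in $f_p(u)$, and Falsifier's winning strategy on the other pebble. Consider a consistent play.

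If the play is a draw, the active side changes infinitely often, so the pebble in $f_p(u)$ traces an infinite play. In the strong mode, each of its turns ends with priority $1$. In the weak mode, it sees only priority $1$. In either case its play has value $1$, contradicting the choice of Verifier's strategy.

The play therefore has a last fresh node. The side $q$ active there stays active forever and is the claimant. Its pebble traces an infinite play with the same value as the suffix starting at the last fresh node. In the strong mode, this is because finite prefixes do not matter. In the weak mode, it is because all earlier priorities are $1$. The value is even if $q=p$ and odd if $q=\bar p$. In both cases $p$ wins, which proves the claim.

**Diagonalization.** By (4), determinacy, and the claim,

$$u \notin X \implies F(u) \in W_{\mathsf E} \implies F(u) \in X,$$

$$u \in X \implies F(u) \in W_{\mathsf A} \implies F(u) \notin X.$$

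Since $F$ is causal, we can construct a tree $u$ with $F(u)=u$ level by level. For this tree, $u \in X$ if and only if $u \notin X$, a contradiction.

Finally, $W_{\mathsf E}$ itself separates $W_{\mathsf E}$ from $W_{\mathsf A}$, so $W_{\mathsf E} \notin \mathbf\Delta_n^{\mathrm{top}}$. ∎
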